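\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sa}{\textsf{Sherali-Adams}}
\newcommand{\iSA}{\textsf{SA}}
\newcommand{\tsp}{\textsc{TSP}}
\newcommand{\atsp}{\textsc{ATSP}}

\begin{document}

\title{A Short Proof of Integrality Ratios for Asymmetric TSP\\
in the Sherali-Adams Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Sherali-Adams (\iSA) tightenings of the standard LP
relaxation of \atsp\ (Asymmetric Traveling Salesman Problem).
Cheriyan, Gao, Georgiou and Singla proved that level~$t$ has integrality
ratio at least $1+\frac{1-\epsilon}{2t+3}$ on a digraph with
$O((t+1)/\epsilon)$ vertices. We give a short, self-contained proof that
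uses no induction.

The key observation is that their fractional solution is an affine
combination of zero-one vectors: several tours with positive weights, and one
cycle cover with a nonpositive weight. All of the \iSA\ constraints then
follow from two one-line estimates. The same argument gives their generic
feasibility theorems for the standard~LP and the balanced~LP, and their
integrality ratio for path~\atsp.
\end{abstract}

\section{Introduction}

An instance of \atsp\ is a complete digraph with nonnegative edge costs that
obey the triangle inequality, and the goal is to find a cheapest tour
(Hamiltonian dicycle). The standard linear programming (LP) relaxation is that
of Dantzig, Fulkerson and Johnson. The \emph{integrality ratio} of a
relaxation on an instance is the cost of a cheapest tour divided by the
optimal value of the relaxation. For the standard~LP, Charikar, Goemans and
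Karloff~\cite{CGK06} gave instances whose ratios tend to~$2$, while Svensson,
Tarnawski and V\'egh~\cite{STV20} proved a constant upper bound. We are
concerned with the ratio that remains after the LP has been tightened.

\subsection{Hierarchies of relaxations}

The Lift-and-Project systems of Sherali and Adams~\cite{SA90} and of Lov\'asz
and Schrijver~\cite{LS91} turn a relaxation of a zero-one problem into a
sequence of tighter relaxations, indexed by a \emph{level} $t\ge0$; see
Laurent~\cite{Lau03}. For symmetric \tsp, Cheung~\cite{Che05} showed that the
ratio $\frac43$ survives any constant number of Lov\'asz-Schrijver levels. For
\atsp, Watson~\cite{Wat11} obtained the ratio $\frac32$ at level one, starting
from a weaker relaxation called the balanced~LP.

Cheriyan, Gao, Georgiou and Singla~\cite{CGGS} handled every level of the
\iSA\ system, starting from the standard~LP. Their main theorem gives the ratio
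$1+\frac{1-\epsilon}{2t+3}$ on $O((t+1)/\epsilon)$ vertices. They decompose a
digraph into dicycles, split its vertices, and define a family of vectors, one
for each level and each suitable set of dicycles. Feasibility is proved for the
whole family by induction on the level, through four lemmas and a nested case
analysis. We know of no other proof of this theorem. In a different direction,
a recent preprint~\cite{EF26} reports size lower bounds for general linear and
semidefinite formulations that approximate metric \tsp; we do not use it.

\subsection{Our results and their relation to earlier work}

Our contribution is a simpler proof; the ratios are those of~\cite{CGGS}.
Suppose that a cycle cover $C$ can be turned into a tour in $m\ge t+2$ ways,
and that no edge is involved in two of these modifications. Give each of the
$m$ tours the weight $\frac1{t+2}$, and give $C$ the remaining weight
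$1-\frac m{t+2}\le0$. Theorem~\ref{thm:feasible} verifies directly that this
signed distribution is feasible at level~$t$. We apply it to a metric defined
by motion along a line, where the cost of a cheapest tour is easy to read off.
This yields the main theorem of~\cite{CGGS} (Theorem~\ref{thm:main}). The
whole proof is in Sections~\ref{sec:certify} and~\ref{sec:instance}. It needs
no recursive description of \iSA, no vertex splitting, and no passage from a
digraph to its metric completion. The later sections derive further results
of~\cite{CGGS} from Theorem~\ref{thm:feasible}.

Several ingredients come from earlier work. The fractional solution is the one
found in~\cite{CGGS}, where it is defined entry by entry; Lemma~4.9 there
splits off one tour from it. What we add is the closed formula and the direct
verification. Our instance is the ladder of~\cite{CGGS} with each outer dipath
shrunk to a vertex, described as a stacker crane problem on a line
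(see~\cite{AK88}). Giving the value $\frac1{t+2}$ to many mutually exclusive
events is familiar from the stable set relaxation of a
clique~\cite{LS91,Lau03}. Signed combinations of integral points are a
standard tool for symmetric extended formulations; see
Yannakakis~\cite{Yan91} and, recently, Pokutta~\cite{Pok26}.

\section{Preliminaries}

Let $G=(V,E)$ be a digraph. The edges leaving and entering $U\subseteq V$ form
the sets $\delta^{out}(U)$ and $\delta^{in}(U)$. We write
$x(K)=\sum_{e\in K}x_e$, we identify a subset of $E$ with its incidence
vector, and we use $\triangle$ for symmetric difference. A \emph{cycle cover}
is an edge set in which every vertex has indegree and outdegree one.

\subsection{LP relaxations for \atsp}\label{sec:lp}

Given costs $c$, the \emph{standard LP} (DFJ~LP) minimizes $\sum_e c_ex_e$
subject to
\begin{align*}
 x(\delta^{in}(U))\ge1,\quad x(\delta^{out}(U))&\ge1
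   &&(\emptyset\ne U\subsetneq V),\\
 x(\delta^{in}(v))=x(\delta^{out}(v))&=1 &&(v\in V),\\
 0\le x_e&\le1 &&(e\in E).
\end{align*}
The \emph{balanced LP} weakens the second line to
$x(\delta^{in}(v))=x(\delta^{out}(v))$.

We say that an LP is of \emph{cut type} if its constraints are the bounds
$0\le x_e\le1$, some linear equations, and some inequalities of the form
$x(K)\ge1$ with $K\subseteq E$. Both LPs above are of cut type.

\subsection{The \sa\ system}

Write each constraint of an LP as $g\ge0$, with $g$ affine; an equation counts
as two inequalities. A \emph{level-$t$ multiplier} is a product
$h=\prod_{e\in S}x_e\prod_{e\in Q}(1-x_e)$, where $S,Q\subseteq E$ are
disjoint and $|S|+|Q|\le t$.

\begin{definition}
The level-$t$ \iSA\ tightening has variables $y_S$ for $S\subseteq E$,
$|S|\le t+1$, with $y_\emptyset=1$, and has objective $\sum_ec_ey_{\{e\}}$. It
has one inequality for each constraint $g\ge0$ and each level-$t$
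multiplier~$h$: expand $hg\ge0$, reduce by $x_e^2=x_e$, and substitute $y_S$
for each monomial $\prod_{e\in S}x_e$.
\end{definition}

Let $L$ be a linear functional on the real functions on $\{0,1\}^E$, and put
$y_S=L(\prod_{e\in S}x_e)$. Since $x_e^2=x_e$ on $\{0,1\}^E$, the vector $y$ is
feasible exactly when
\[
 L(1)=1,\qquad\text{and}\qquad L(hg)\ge0\quad\text{for all $g,h$ as above.}
\]
In this case we call $L$ \emph{feasible at level $t$}. Its objective value is
$L(\sum_ec_ex_e)$.

\section{\iSA\ applied to the standard LP}

\subsection{Certifying a feasible solution}\label{sec:certify}

In the main application, $C$ is a cycle cover and the $T_j$ are tours.

\begin{theorem}\label{thm:feasible}
Consider an LP of cut type, and integers $t\ge0$ and $m\ge t+2$. Let
$C\subseteq E$ satisfy the equations of the LP, let $T_1,\dots,T_m\subseteq E$
satisfy all of its constraints, and suppose that the sets $T_j\triangle C$ are
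pairwise disjoint. Then the functional
\begin{equation}\label{eq:L}
 L(f)=f(C)+\frac1{t+2}\sum_{j=1}^m\bigl(f(T_j)-f(C)\bigr)
\end{equation}
is feasible at level $t$.
\end{theorem}

\begin{proof}
Clearly $L(1)=1$. We have $L(f)\ge0$ in each of the following two situations.
\begin{itemize}
\item[(a)] \emph{$f$ is nonnegative and depends on at most $t+2$ variables.}
By disjointness, at most $t+2$ terms of the sum in~\eqref{eq:L} are nonzero,
and each is at least $-f(C)$.
\item[(b)] \emph{$f(C)\le0$, and $f(T_j)\ge0$ for all $j$.}
The sum in~\eqref{eq:L} has at least $t+2$ terms, and each is at least
$-f(C)\ge0$.
\end{itemize}
Let $g\ge0$ be a constraint and $h$ a level-$t$ multiplier. If the constraint
is a bound, then (a) applies to~$hg$. If $g(C)\le0$, which includes all the
equations, then (b) applies to~$hg$. Otherwise $g=x(K)-1$, and there is an edge
$e\in K\cap C$. Since $x_e^2=x_e$,
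\[
 hg\;=\;h\,x_e\,g+h\,(1-x_e)\,g\;=\;
 \sum_{e'\in K\setminus\{e\}}h\,x_e\,x_{e'}\;+\;h\,(1-x_e)\,g .
\]
Each term $h\,x_ex_{e'}$ falls under~(a). The last term vanishes at $C$ and is
nonnegative at every $T_j$, so it falls under~(b). Hence $L(hg)\ge0$.
\end{proof}

\subsection{An instance on a line}\label{sec:instance}

Fix a positive integer $\ell$. The vertices of our instance are $2\ell+4$ jobs
for a vehicle that moves on the segment $[0,\ell]$. Job $z$ consists of
driving from a point $\alpha(z)$ to a point $\beta(z)$:
\begin{itemize}
\item for $i=0,\dots,\ell$, the two jobs $u_i$ and $v_i$ start and end at the
point $i$;
\item the job $w^+$ goes from $0$ to $\ell$, and the job $w^-$ goes from $\ell$
to $0$.
\end{itemize}
Let $H_\ell$ be the complete digraph on these jobs. The cost of an edge
$(z,z')$ is the distance driven in performing $z$ and then moving to the start
of $z'$:
\[
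 c(z,z')=|\alpha(z)-\beta(z)|+|\beta(z)-\alpha(z')| .
\]
The triangle inequality holds, because
$c(z,z'')\le c(z,z')+|\alpha(z')-\alpha(z'')|\le c(z,z')+c(z',z'')$.

\begin{lemma}\label{lem:opt}
Every tour of $H_\ell$ costs at least $4\ell-2$.
\end{lemma}

\begin{proof}
The cost of a tour is the length of the closed route of the vehicle. The jobs
$w^+$ and $w^-$ contribute $2\ell$. The rest of the route consists of a walk
from $0$ to $0$ (after $w^-$, before $w^+$) and a walk from $\ell$ to $\ell$
(after $w^+$, before $w^-$). Together these walks visit all of
$0,1,\dots,\ell$, since they perform all the jobs $u_i$. Thus, if the first
gets as far as $a$ from $0$ and the second gets as far as $b$ from $\ell$, then
$a+b\ge\ell-1$. Their total length is at least $2a+2b\ge2\ell-2$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,x=1.25cm,y=1.1cm,
 job/.style={circle,draw,inner sep=0pt,minimum size=17pt,font=\scriptsize}]
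\foreach \n/\s in {A/0,B/6}{
 \foreach \x in {0,...,4}{
  \node[job] (u\x\n) at (\s+\x,1) {$u_{\x}$};
  \node[job] (v\x\n) at (\s+\x,0) {$v_{\x}$};}
 \node[job] (m\n) at (\s+2,2) {$w^-$};
 \node[job] (p\n) at (\s+2,-1) {$w^+$};
 \draw[->] (u4\n) to[bend right=18] (m\n);
 \draw[->] (m\n) to[bend right=18] (u0\n);
 \draw[->] (v0\n) to[bend right=18] (p\n);
 \draw[->] (p\n) to[bend right=18] (v4\n);}
\foreach \x/\y in {0/1,1/2,2/3,3/4}{
 \draw[->] (u\x A)--(u\y A); \draw[->] (v\y A)--(v\x A);}
\foreach \x/\y in {0/1,1/2,3/4}{
 \draw[->] (u\x B)--(u\y B); \draw[->] (v\y B)--(v\x B);}
\draw[->,dashed,thick] (u2B)--(v2B);
\draw[->,dashed,thick] (v3B)--(u3B);
\end{tikzpicture}
\caption{The cycle cover $C$ (left) and the tour $T_3$ (right) for $\ell=4$.
Horizontal edges cost $1$ and dashed edges cost $0$.}
\label{fig:ladder}
\end{figure}

The next result is the main theorem of Cheriyan et
al.~\cite[Theorem~4.11]{CGGS}.

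\begin{theorem}\label{thm:main}
For an integer $t\ge0$ and a real $0<\epsilon\le1$, put
$\ell=\lceil(t+2)/\epsilon\rceil$. The digraph $H_\ell$ has
$2\ell+4=\Theta((t+1)/\epsilon)$ vertices, and on it the level-$t$ \iSA\
tightening of the standard~LP has integrality ratio at least
$1+\frac{1-\epsilon}{2t+3}$.
\end{theorem}

\begin{proof}
Let $C$ be the cycle cover formed by the dicycles
$(u_0,u_1,\dots,u_\ell,w^-)$ and $(v_\ell,\dots,v_1,v_0,w^+)$; it costs
$4\ell$. For $j=1,\dots,\ell$, obtain $T_j$ from $C$ by replacing the edges
$(u_{j-1},u_j)$ and $(v_j,v_{j-1})$, each of cost~$1$, with the edges
$(u_{j-1},v_{j-1})$ and $(v_j,u_j)$, each of cost~$0$; see
Figure~\ref{fig:ladder}. This merges the two dicycles, so $T_j$ is a tour of
cost $4\ell-2$. No (directed) edge occurs in two of these exchanges, and
$\ell\ge t+2$.

By Theorem~\ref{thm:feasible}, the functional~\eqref{eq:L} is feasible at
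level~$t$. Its objective value is $4\ell-\frac{2\ell}{t+2}$. By
Lemma~\ref{lem:opt}, the ratio is at least
\[
 \frac{4\ell-2}{4\ell-\frac{2\ell}{t+2}}
 \;=\;1+\frac{1-(t+2)/\ell}{2t+3}\;\ge\;1+\frac{1-\epsilon}{2t+3}.\qedhere
\]
\end{proof}

For $\ell=t+3$ the middle expression exceeds $1$. So level $t$ is not exact on
$2t+10$ vertices, and the \iSA\ rank of the standard~LP is at least linear in
the number of vertices.

\subsection{Digraphs with the good tours property}

Cheriyan et al.\ also prove a generic feasibility
theorem~\cite[Theorem~4.5]{CGGS}. It concerns the digraph $G^{new}$ that their
splitting operation produces from a digraph decomposed into $N$ dicycles. By
construction, the edges of $G^{new}$ are partitioned into ``solid'' sets
$E_1,\dots,E_N$ and ``dashed'' sets $D_1,\dots,D_N$, and each vertex has exactly
one solid edge entering and one leaving. Their \emph{good tours} property is
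the hypothesis on $\mathcal F$ below. Hence the following corollary contains
their theorem.

\begin{corollary}
Let the edges of a digraph be partitioned into $E_1,\dots,E_N,D_1,\dots,D_N$,
where $C=\bigcup_jE_j$ is a cycle cover. Let
$\mathcal F\subseteq\{1,\dots,N\}$ be such that $T_j=(C\setminus E_j)\cup D_j$
is a tour for all $j\in\mathcal F$. Let $t\ge0$, and let
$J=\mathcal F\setminus\mathcal I$, where $\mathcal I\subseteq\mathcal F$ and
$|\mathcal I|\le|\mathcal F|-(t+2)$. Then the vector
\[
 y_S=\begin{cases}
 1-\frac1{t+2}\,|\{j\in J:E_j\cap S\ne\emptyset\}| &\text{if }S\subseteq C,\\[2pt]
 \frac1{t+2} &\text{if $S\not\subseteq C$ and $S\subseteq T_j$ for some $j\in J$},\\[2pt]
 0&\text{otherwise}
 \end{cases}
\]
is feasible for the level-$t$ \iSA\ tightening of the standard~LP.
\end{corollary}

\begin{proof}
The sets $T_j\triangle C=E_j\cup D_j$, $j\in J$, are pairwise disjoint and
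$|J|\ge t+2$, so Theorem~\ref{thm:feasible} applies. Substituting
$f=\prod_{e\in S}x_e$ in~\eqref{eq:L} gives $y_S$, because a set
$S\not\subseteq C$ lies in at most one $T_j$.
\end{proof}

\section{\iSA\ applied to the balanced LP}

The feasibility theorem for the balanced~LP \cite[Theorem~3.3]{CGGS} has its
own inductive proof in that paper. It also follows from
Theorem~\ref{thm:feasible}.

\begin{corollary}
Let $G=(V,E)$ be a strongly connected digraph whose edge set is partitioned
into dicycles $E_1,\dots,E_N$. Let $J$ be a set of indices such that $G-E_j$ is
strongly connected for each $j\in J$. Then, for every $t\ge0$, the vector
$y_S=1-\frac1{t+2}|\{j\in J:E_j\cap S\ne\emptyset\}|$ is feasible for the
level-$t$ \iSA\ tightening of the balanced~LP.
\end{corollary}

\begin{proof}
Take $C=E$ and $T_j=E\setminus E_j$ for $j\in J$. All of these are feasible for
the balanced~LP, and \eqref{eq:L} yields the stated vector. If $|J|\ge t+2$,
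apply Theorem~\ref{thm:feasible}. Otherwise $L$ is a convex combination of
evaluations at feasible zero-one points, and every product $hg$ is nonnegative
at such points.
\end{proof}

In~\cite{CGGS}, this statement is combined with a decomposition of the digraphs
of~\cite{CGK06} to get the ratio $1+\frac{1-\epsilon}{t+1}$ for the
balanced~LP. We do not revisit that step.

\section{Path ATSP}

In path~\atsp\ we seek a cheapest Hamiltonian dipath from a vertex $p$ to a
vertex $q$. Besides the bounds, its standard relaxation has equations that set
every indegree and outdegree to $1$, except that
$x(\delta^{in}(p))=x(\delta^{out}(q))=0$. For nonempty $U\subseteq V$, it also
requires $x(\delta^{in}(U))\ge1$ if $p\notin U$, and
$x(\delta^{out}(U))\ge1$ if $q\notin U$. This LP is of cut type, so we obtain
\cite[Theorem~5.4]{CGGS} without a reduction between the two hierarchies.

\begin{theorem}
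For an integer $t\ge0$ and a real $0<\epsilon\le1$, put
$\ell=\lceil2(t+2)/\epsilon\rceil$. On the digraph $H_\ell-w^-$, with $p=u_0$
and $q=u_\ell$, the level-$t$ \iSA\ tightening of the path relaxation has
integrality ratio at least $1+\frac{2-\epsilon}{3t+4}$.
\end{theorem}

\begin{proof}
The edges $(q,w^-)$ and $(w^-,p)$ have total cost $\ell$, and they extend any
Hamiltonian $p$-$q$ dipath to a tour of $H_\ell$. By Lemma~\ref{lem:opt}, such
a dipath costs at least $3\ell-2$.

Delete these two edges from each of the sets $C,T_1,\dots,T_\ell$ in the proof
of Theorem~\ref{thm:main}. Then $C$ satisfies the degree equations of the path
relaxation, each $T_j$ is a Hamiltonian $p$-$q$ dipath, and the sets
$T_j\triangle C$ are unchanged. Theorem~\ref{thm:feasible} gives a level-$t$
solution of value $3\ell-\frac{2\ell}{t+2}$, and
\[
 \frac{3\ell-2}{3\ell-\frac{2\ell}{t+2}}
 \;=\;1+\frac{2-2(t+2)/\ell}{3t+4}\;\ge\;1+\frac{2-\epsilon}{3t+4}.\qedhere
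\]
\end{proof}

\end{document}
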